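\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Extremal 1-avoiding sets]{The shape of extremal 1-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for the densest measurable planar sets with no two points at unit distance. Every set of this kind that cannot be improved by a local exchange is, up to a null set, an open set whose connected components are convex. If the components are locally finite in number, they are bounded by segments and circular arcs of radius $1/2$, as in Croft's construction. Every set of nearly maximal density is close to a locally optimal set on most of the plane. Openness holds in all dimensions $d\geq 2$. The proofs combine an exchange inequality with Fourier analysis and use no computation.
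\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

What does a densest planar set with no two points at distance 1 look like? A long series of papers has narrowed down the maximal density, but they do not describe the sets which attain it. These sets are only required to be measurable, so they might be as wild as a Cantor set of positive measure. We prove that they are packings of convex regions. The main new ingredient is an argument showing that an optimal set cannot be perforated at arbitrarily small scales.

\medskip

Call a set in $\R^d$ \emph{1-avoiding} if it is Lebesgue measurable and no two of its points are at distance 1. Let $m_1(\R^d)$ be the supremum of the upper densities of such sets. In the plane, the bound $2/7$ given by the Moser spindle was lowered successively by Sz\'ekely (see \cite{Sz}), by Oliveira Filho and Vallentin \cite{OV}, by Keleti, Matolcsi, Oliveira Filho and Ruzsa \cite{KMOR}, and by Bellitto, P\^echer and S\'edillot \cite{BPS}. Ambrus and Matolcsi \cite{AM} reached $0.25442$ using triple correlations. Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki \cite{ACMVZ} then proved $m_1(\R^2)\leq 0.247$, confirming Erd\H os's conjecture that $m_1(\R^2)<1/4$. Recently, Li and Su \cite{LS} showed that $m_1(\R^2)$ is also the infimum of the independence ratios of finite unit distance graphs in the plane.

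The best lower bound, $0.22936$, is due to Croft \cite{Cr}. His set consists of translates, along a triangular lattice, of a disc of diameter 1 with six small caps cut off. It is conjectured to be optimal \cite{DV}.

\medskip

Density does not detect changes on a set of density zero, so a structure theorem needs a local notion of optimality. Let $\lambda$ be the Lebesgue measure and $S$ the unit sphere. Given a 1-avoiding set $A$ and a compact 1-avoiding set $X$, we may add $X$ to $A$ and delete all points at distance 1 from $X$. The resulting set $X\cup(A\setminus(X+S))$ is again 1-avoiding. We call a 1-avoiding set $A$ \emph{locally optimal} if no small exchange of this kind is profitable, that is, if
\begin{equation}\tag{E}\label{E}
\lambda(X\setminus A)\leq \lambda\big(A\cap (X+S)\big)
\end{equation}
for every compact $X$ of diameter less than 1.

This notion captures the extremal problem (Proposition~\ref{prop_density}). There are locally optimal sets of density $m_1(\R^d)$, and every periodic 1-avoiding set of this density is locally optimal. Moreover, every 1-avoiding set of nearly maximal density is close to a locally optimal set in most balls of any given radius.

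Write $\Omega(A)$ for the interior of the set of Lebesgue density points of $A$. This is the largest open set contained in $A$ up to a null set.

\begin{theorem}\label{thm_convex}
Let $A\subset\R^2$ be locally optimal. Then $A$ differs from $\Omega(A)$ by a null set, and every connected component of $\Omega(A)$ is convex.
\end{theorem}

Under a finiteness assumption, we also determine the boundaries of the components. They are made of the same two kinds of pieces as in Croft's set.

\begin{theorem}\label{thm_boundary}
Let $A\subset\R^2$ be locally optimal. Assume that the perimeters of the components of $\Omega(A)$ meeting any bounded set have a finite sum. Then, apart from a set of length zero, the boundary of each component consists of
\begin{itemize}
\item[(i)] segments, each of which, translated by its outer unit normal, lies on the boundary of another component;
\item[(ii)] points $x$ where the radius of curvature is $1/2$ and $x-\nu(x)$ lies on the boundary of a component, $\nu(x)$ being the outer unit normal.
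\end{itemize}
If every bounded set meets only finitely many components, then each component is bounded by finitely many segments and circular arcs of radius $1/2$. The arc antipodal to each such arc, on the same circle, lies on the boundaries of components.
\end{theorem}

The first assertion of Theorem~\ref{thm_convex} holds in every dimension $d\geq2$, and it holds uniformly. (For upper bounds on $m_1(\R^d)$ in higher dimensions, see Davies \cite{Da}.)

\begin{theorem}\label{thm_open}
Let $d\geq 2$. Every locally optimal set $A\subset\R^d$ differs from $\Omega(A)$ by a null set. Moreover, for every $\eps>0$ there is $r=r(d,\eps)>0$, independent of $A$, such that in any unit ball the points $x\in A$ with $B(x,r)\not\subset\Omega(A)$ have measure at most $\eps$.
\end{theorem}

The curvature of the sphere is essential here. On the line, every measurable set $A$ whose complement is $A+1$ is optimal, and such a set may be arbitrary on $[0,1)$. Products of these sets are optimal for the maximum norm in the plane.

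\medskip

To our knowledge, the closest earlier results are the following. Keleti et al.\ \cite{KMOR} studied sets which are assumed to have \emph{block structure}, meaning that they split into blocks with all distances less than 1 inside a block and greater than 1 between blocks. DeCorte and Pikhurko \cite{DP} proved that extremal sets exist for the analogous problem on spheres. Ibiapina, Gomes, Pio, Belo and Ferreira \cite{IGPBF} settled the double cap conjecture by a variational study of optimal sets. Their argument uses projective symmetries which the unit distance relation does not have. The use of density points and weak limits in Section~\ref{sec_local} follows Falconer \cite{Fa}, Bukh \cite{Bu} and \cite{DP}.

We do not determine $m_1(\R^2)$ or improve its numerical bounds, and we do not know whether the perimeter assumption of Theorem~\ref{thm_boundary} always holds. Our results do show where a gain from abandoning block structure would have to come from. By Corollary~\ref{cor_block}, a locally optimal planar set has block structure unless it has a component of width at most $1/3$.

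\section{Locally optimal sets}\label{sec_local}

Throughout, $d\geq 2$, $B(x,r)$ is the open ball, and $\sigma$ is the normalized surface measure on $S$. We use the classical estimate (see \cite{Ma})
\begin{equation}\label{decay}
|\widehat{\sigma}(\xi)|\leq C(1+|\xi|)^{-(d-1)/2}.
\end{equation}
For measurable sets $E$ and $F$, put
\[
I(E,F)=\int_S\lambda\big(E\cap(F-u)\big)\,d\sigma(u)=\int_E \sigma*\one_F\,d\lambda .
\]
Thus $I(A,A)=0$ for every 1-avoiding set $A$. Let $E^*$ be the set of density points of $E$. It differs from $E$ by a null set.

\begin{lemma}\label{lem_points}
If $I(E,F)=0$, then no point of $E^*$ is at distance 1 from a point of $F^*$.
\end{lemma}

\begin{proof}
Suppose that $x\in E^*$, $y\in F^*$ and $|x-y|=1$. If $u\in S$ and $|u-(y-x)|<r$, then
\[
\lambda\big(E\cap(F-u)\big)\geq \lambda(B(x,r))-\lambda(B(x,r)\setminus E)-\lambda(B(y,2r)\setminus F).
\]
The right side is positive for small $r$, so $I(E,F)>0$.
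\end{proof}

Inequality \eqref{E} is unaffected by changing $A$ on a null set. Hence, if $A$ is locally optimal, so is $A^*$. We call $A$ \emph{normalized} if $A=A^*$. In that case $\Omega(A)=\inter A$.

\begin{lemma}\label{lem_saturated}
If $A$ is locally optimal, then $\sigma*\one_A>0$ almost everywhere outside~$A$.
\end{lemma}

\begin{proof}
Let $Z=\{x\notin A:\sigma*\one_A(x)=0\}$, so that $I(Z,A)=0$. If $X\subset Z\cap Z^*$ is compact and has diameter less than 1, then $X+S$ misses $A^*$ by Lemma~\ref{lem_points}. Now \eqref{E} gives $\lambda(X)=0$, and therefore $\lambda(Z)=0$.
\end{proof}

\begin{lemma}\label{lem_compact}
Let $\Xcal$ be a family of compact sets which includes all those of diameter less than 1. Let $A_1,A_2,\dots$ be 1-avoiding sets such that
\[
\limsup_{k\to\infty}\Big(\lambda(X\setminus A_k)-\lambda\big(A_k\cap(X+S)\big)\Big)\leq 0\qquad\text{for all }X\in\Xcal .
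\]
Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a 1-avoiding set $A$ which satisfies \eqref{E} for all $X\in\Xcal$.
\end{lemma}

\begin{proof}
Pass to a subsequence for which $\one_{A_k}$ converges weak-$*$ to a function $\varphi$ with $0\leq\varphi\leq1$. For any ball $B$, the Fourier transforms of $\one_{A_k\cap B}$ converge pointwise and boundedly, and they are bounded in $L^2$. By \eqref{decay}, $\sigma*\one_{A_k\cap B}$ converges to $\sigma*(\varphi\one_B)$ in $L^2$. Hence $\int_B\varphi\cdot\sigma*(\varphi\one_B)=0$. By Lemma~\ref{lem_points}, the set $A=\{\varphi>0\}^*$ is 1-avoiding.

For $X\in\Xcal$ we have $\int_X(1-\varphi)\leq\int_{X+S}\varphi$, and the right side vanishes when $X\subset A$. Thus $\varphi=\one_A$ almost everywhere, and \eqref{E} follows. Finally, weak convergence of indicator functions to an indicator function implies convergence in $L^1_{\mathrm{loc}}$.
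\end{proof}

\begin{proposition}\label{prop_density}
Write $m=m_1(\R^d)$.
\begin{itemize}
\item[(a)] There is a locally optimal set of density $m$.
\item[(b)] Let $L$ be a lattice whose non-zero vectors are longer than 2. A set of maximal density among the $L$-periodic 1-avoiding sets is locally optimal. In particular, so is every periodic 1-avoiding set of density $m$.
\item[(c)] For all $\eps,R>0$ there is $\eta>0$ with the following property. If $A$ is 1-avoiding and has lower density at least $m-\eta$, then for all $z$ outside a set of upper density at most $\eps$, there is a locally optimal set $A_z$ with $\lambda\big((A\triangle A_z)\cap B(z,R)\big)\leq\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose a 1-avoiding set $A_k\subset B(0,k)$ whose measure is within $1/k$ of the supremum over all such sets. Lemma~\ref{lem_compact} applies with $\Xcal$ the family of all compact 1-avoiding sets. Let $A$ be the limit. By averaging over translations, for every $R$ and every $m'<m$ there is a compact 1-avoiding set $X\subset B(0,R)$ with $\lambda(X)\geq m'\lambda(B(0,R))$. Since $X$ and $X+S$ are disjoint, \eqref{E} gives
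\[
\lambda(X)\leq\lambda(A\cap X)+\lambda\big(A\cap(X+S)\big)\leq\lambda\big(A\cap B(0,R+1)\big).
\]
So $A$ has density $m$.

(b) If $X$ violates \eqref{E} and has diameter less than 1, then $X+L$ is 1-avoiding, and the exchange along $X+L$ increases the density. For the second statement, pass to a sublattice of the period lattice.

(c) Call $z$ bad if there is no set $A_z$ as in the statement. By Lemma~\ref{lem_compact} and translation invariance, there are $R',\eta'>0$, depending only on $d,\eps,R$, with the following property. For every bad $z$ there is a compact $X_z\subset B(z,R')$ of diameter less than 1 such that
\[
\lambda(X_z\setminus A)\geq\lambda\big(A\cap(X_z+S)\big)+\eta' .
\]
Take a maximal $(2R'+2)$-separated set of bad points, and perform the exchanges at all of them simultaneously. The result is 1-avoiding, so its upper density is at most $m$. Hence the chosen points number at most $\eta/\eta'$ per unit volume, in the sense of upper density. The balls of radius $2R'+2$ around them cover all bad points, and the claim follows for small $\eta$.
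\end{proof}

\section{Small holes}\label{sec_holes}

We first show that if the complement of $A$ is very small in a ball, then it is absent from the concentric ball of half the radius. The proof uses De Giorgi's iteration. It also uses the two-to-one map which is familiar from $L^p$-improving estimates for spherical averages.

\begin{lemma}\label{lem_holes}
There is $c_0=c_0(d)>0$ such that the following holds. If $A$ is normalized and locally optimal, $0<t\leq1/4$, and $\lambda(B(x,t)\setminus A)\leq c_0t^{d+1}$, then $B(x,t/2)\subset A$.
\end{lemma}

\begin{proof}
Put $\phi(r)=\lambda(B(x,r)\setminus A)$. Fix $r<r'\leq t$ and let $Y=A\cap(B(x,r)+S)$. Applying \eqref{E} to compact subsets of $B(x,r)\setminus A$ gives $\phi(r)\leq\lambda(Y)$.

For $y\in Y$, the sphere $y+S$ misses $A$, and its intersection with $B(x,r')$ contains a cap of radius $s=r'-r$. Consider the map
\[
\R^d\times S^d\to(\R^d)^d,\qquad (y,u_1,\dots,u_d)\mapsto(y+u_1,\dots,y+u_d),
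\]
where $S^d$ stands for the product of $d$ copies of $S$. With respect to surface measure on $S$, its Jacobian is $|\det(u_1,\dots,u_d)|$. Where the Jacobian is non-zero, the points $y+u_i$ are affinely independent. They then lie on at most two unit spheres, so the map is at most two-to-one there.

Let all the $u_i$ range over a cap of radius $s$. The $d$-tuples close to the vertices of a regular simplex of size comparable to $s$ have measure at least $cs^{d(d-1)}$ and determinant at least $cs^{d-1}$, where $c=c(d)>0$. The area formula therefore gives $c^2s^{d^2-1}\lambda(Y)\leq2\phi(r')^d$. Hence
\[
\phi(r)\leq C\,\frac{\phi(r')^d}{(r'-r)^{d^2-1}} .
\]

Set $r_j=(1+2^{-j})t/2$ and $a_j=\phi(r_j)/t^{d+1}$. The powers of $t$ cancel, and we get $a_{j+1}\leq C_1b^ja_j^d$ with $b=2^{d^2-1}$ and $C_1=C_1(d)$. Choose $c_0$ so that $C_1c_0^{d-1}\leq b^{-1/(d-1)}$. Then $a_j\leq c_0b^{-j/(d-1)}$ by induction. Thus $\phi(t/2)=0$, and $B(x,t/2)\subset A^*=A$.
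\end{proof}

\section{Fourier analysis and openness}\label{sec_open}

Lemma~\ref{lem_holes} leaves the possibility that $A$ has holes at all small scales around the points of a set of positive measure. We now exclude this.

The idea is as follows. By \eqref{E}, the holes must be paid for by at least as much of $A$ at distance 1 from them. This part of $A$ can be no denser than the holes themselves, so it is spread thinly over a region of positive measure. It is nevertheless thick enough to meet almost every unit sphere which passes through that region. Such spheres cannot be centred in $A$. By Lemma~\ref{lem_saturated}, the region must then belong to $A$, although $A$ is sparse there.

For $t>0$, partition $\R^d$ into the half-open cubes of the grid $t\Z^d$. For a cube $Q$, let $3Q$ be the concentric cube of side $3t$.

\begin{lemma}\label{lem_cubes}
Let $A$ be normalized and locally optimal, and fix $x_0\in\R^d$ and $a,K>0$. Let $\Qcal_t$ be the family of grid cubes $Q\subset B(x_0,1/4)$ satisfying
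\begin{equation}\label{cubes}
\lambda(Q\setminus A)\geq at^{d+1},\qquad
\lambda(3Q\setminus A)\leq K\lambda(Q\setminus A),\qquad
\lambda(3Q\setminus A)\leq t^d/2 .
\end{equation}
Then $t^d\,\#\Qcal_t\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $d$, $a$ and $K$. Call two grid cubes $Q,Q'$ \emph{linked} if there are $x\in Q$ and $y\in Q'$ with $|x-y|=1$. In that case, translation by $x-y$ maps $A\cap Q'$ into $3Q\setminus A$. Hence
\begin{equation}\label{match}
\lambda(A\cap Q')\leq\lambda(3Q\setminus A).
\end{equation}
For $Q\in\Qcal_t$, put $w(Q)=t^d/\lambda(Q\setminus A)$. For any grid cube $Q'$, let $w'(Q')$ be the maximum of $w(Q)$ over the cubes $Q\in\Qcal_t$ linked to $Q'$, or $0$ if there are none. Define
\[
f_t=\sum_{Q'}w'(Q')\,\one_{A\cap Q'} .
\]
For small $t$, this function vanishes outside $A\cap B(x_0,2)$. By \eqref{cubes} and \eqref{match},
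\begin{equation}\label{fbounds}
0\leq f_t\leq\frac1{at},\qquad \int_{Q'}f_t\leq Kt^d\quad\text{for every grid cube }Q',
\end{equation}
and $\lambda(A\cap Q')\leq t^d/2$ whenever $w'(Q')>0$.

For $\tau>0$, let $U_\tau$ be the union of the cubes $Q\in\Qcal_t$ with $w(Q)>\tau$. Applying \eqref{E} to compact subsets of $U_\tau\setminus A$ gives $\lambda(U_\tau\setminus A)\leq\lambda(\{f_t>\tau\})$. Integrating over $\tau$, we obtain
\begin{equation}\label{mass}
t^d\,\#\Qcal_t=\sum_{Q\in\Qcal_t}w(Q)\lambda(Q\setminus A)\leq\int f_t .
\end{equation}

Let $\bar f_t$ be obtained by averaging $f_t$ over each grid cube, so that $0\leq\bar f_t\leq K$. Every sequence of values $t\to0$ has a subsequence along which $\bar f_t$ converges weak-$*$ to a bounded function $\gamma\geq0$. Along it, $\int\psi f_t\to\int\psi\gamma$ for every continuous $\psi$. By \eqref{mass}, it suffices to prove that $\gamma=0$ almost everywhere.

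\medskip

First, $\gamma=0$ almost everywhere on $A$. Indeed, $\bar f_t$ is supported on cubes in which $A$ has relative measure at most $1/2$. Every point of $A$ is a density point, so $\bar f_t\to0$ pointwise on $A$.

\medskip

To treat the complement of $A$, we show that $\sigma*f_t\to\sigma*\gamma$ in $L^2$. By \eqref{fbounds}, the integral of $f_t$ over a ball of radius $r$ is at most $Cr^d$ if $r\geq t$. If $r\leq t$, it is at most
\[
C\min\big(r^d/t,\;t^d\big)\leq C\,(r^d/t)^{\frac d{d+1}}\,(t^d)^{\frac1{d+1}}=Cr^{\frac{d^2}{d+1}} .
\]
Since $d^2/(d+1)\geq4/3$, this integral is at most $Cr^{4/3}$ for all $r\leq1$. Summing over dyadic annuli bounds the $5/4$-energy of $f_t$. The Fourier representation of the energy (see \cite{Ma}) then gives
\[
\int|\widehat{f_t}(\xi)|^2|\xi|^{5/4-d}\,d\xi=C\iint\frac{f_t(y)f_t(y')}{|y-y'|^{5/4}}\,dy\,dy'\leq C',
\]
uniformly in $t$. Together with \eqref{decay}, this yields
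\[
\int_{|\xi|>R}|\widehat{\sigma}(\xi)\widehat{f_t}(\xi)|^2\,d\xi\leq CR^{-1/4}\qquad(R\geq1).
\]
On $\{|\xi|\leq R\}$, the functions $\widehat{f_t}$ converge to $\widehat\gamma$ pointwise and boundedly. The claimed convergence follows from Plancherel's theorem.

As $f_t$ vanishes outside $A$ and $I(A,A)=0$, we have $\int_A\sigma*f_t=0$. All these functions are supported in a fixed ball, so in the limit
\[
\int\gamma\cdot(\sigma*\one_A)=\int_A\sigma*\gamma=0 .
\]
By Lemma~\ref{lem_saturated}, $\gamma=0$ almost everywhere outside $A$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_open}]
We may assume that $A$ is normalized. Fix $x_0$ and let
\[
E=(A\setminus\inter A)\cap B(x_0,1/8).
\]
We must show that $\lambda(E)=0$. Write $\phi_x(t)=\lambda(B(x,t)\setminus A)$. By Lemma~\ref{lem_holes},
\begin{equation}\label{lower}
\phi_x(t)>c_0t^{d+1}\qquad\text{for all }x\in E\text{ and }0<t\leq1/4 .
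\end{equation}
Put $M=3\sqrt d$ and $t_j=M^{-j}$. For $j\geq1$, let $G_j$ be the set of $x\in E$ with $\phi_x(Mt_j)\leq M^{2d+2}\phi_x(t_j)$. If $x\in E$ lies outside exactly $n$ of the sets $G_1,\dots,G_N$, then \eqref{lower} gives
\[
c_0M^{-N(d+1)}<\phi_x(t_N)\leq M^{-(2d+2)n}\lambda(B(0,1)).
\]
So $n\leq N/2+O(1)$, uniformly in $x$, and consequently
\begin{equation}\label{many}
\sum_{j=1}^N\lambda(G_j)\geq\big(N/2-O(1)\big)\lambda(E).
\end{equation}

Let $G_j'$ consist of those $x\in G_j$ for which $\phi_x(Mt_j)\leq t_j^d/2$. All points of $E$ are density points of $A$, so $\lambda(G_j\setminus G_j')\to0$.

Take $x\in G_j'$ with $j$ large, and write $t=t_j$. The ball $B(x,t)$ meets at most $3^d$ grid cubes, so one of them, say $Q$, satisfies $\lambda(Q\setminus A)\geq3^{-d}\phi_x(t)$. Moreover, $x\in3Q\subset B(x,Mt)$ and $Q\subset B(x_0,1/4)$. Hence $Q$ satisfies \eqref{cubes} with $a=3^{-d}c_0$ and $K=3^dM^{2d+2}$. It follows that
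\[
\lambda(G_j')\leq3^dt_j^d\,\#\Qcal_{t_j},
\]
which tends to $0$ by Lemma~\ref{lem_cubes}. Thus $\lambda(G_j)\to0$, and \eqref{many} forces $\lambda(E)=0$.

\medskip

Suppose that the uniform statement fails for some $\eps>0$. After translating, we find normalized locally optimal sets $A_k$ and radii $r_k\to0$ such that the points $x\in A_k\cap B(0,1)$ with $B(x,r_k)\not\subset A_k$ have measure greater than $\eps$. By Lemma~\ref{lem_compact}, we may assume that $A_k$ converges in $L^1_{\mathrm{loc}}$ to a locally optimal set $A$.

By the first part, there is a compact set $F\subset\Omega(A)$ with $\lambda((A\cap B(0,1))\setminus F)<\eps/2$. Choose $t\leq1/4$ with $F+B(0,t)\subset\Omega(A)$. For large $k$ we have $\lambda((F+B(0,t))\setminus A_k)\leq c_0t^{d+1}$, so Lemma~\ref{lem_holes} gives $B(x,t/2)\subset A_k$ for all $x\in F$. Also $\lambda((A_k\cap B(0,1))\setminus F)<\eps$ for large $k$. This is a contradiction.
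\end{proof}

\section{Convexity}\label{sec_convex}

From now on, $d=2$, $A$ is locally optimal, and $\Omega=\Omega(A)$. By Theorem~\ref{thm_open}, the open set $\Omega$ is itself 1-avoiding and locally optimal.

Let $C$ and $D$ be components of $\Omega$. By connectedness, the distances between points of $C$ and points of $D$ are either all less than 1 or all greater than 1. We call $C$ and $D$ \emph{close} in the first case and \emph{far} in the second. Every component is close to itself.

The next lemma shows that filling in a concavity never costs more than it gains, and that it is strictly profitable if there is anything to fill.

\begin{lemma}\label{lem_triangle}
Let $T$ be a non-degenerate closed triangle with vertices $p_0,p_1,p_2$. If the sides $p_0p_1$ and $p_0p_2$ lie in $\Omega$, then $\inter T\subset\Omega$.
\end{lemma}

\begin{proof}
Let $V$ be the union of these two sides. It lies in one component, so $T$ has diameter less than 1. Let $\Pi$ be the closed half-plane bounded by the line $p_1p_2$ and containing $p_0$. Let $\nu$ be the unit normal of this line which points into $\Pi$.

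Put $Y=\Omega\cap(T+S)$, and take $y\in Y$. The connected set $V$ misses the circle $y+S$. It cannot lie inside this circle, since then so would $T$. Hence $V$ misses the closed unit disc $\Delta$ centred at $y$. The convex set $\Delta\cap\Pi$ meets $T$ and misses $V$, so it is contained in $T$. In particular, $y+\nu\in T$. As $\Omega$ is 1-avoiding, we have shown that
\[
Y+\nu\subset T\setminus\Omega .
\]
On the other hand, \eqref{E} gives $\lambda(T\setminus\Omega)\leq\lambda(Y)$. Therefore the open set
\[
P=(Y+\nu)\cap\inter T=(\Omega+\nu)\cap\inter T
\]
is a subset of full measure in $T\setminus\Omega$. Its closure $\overline P$ is disjoint from $\Omega$. We claim that
\begin{equation}\label{slide}
p\in\overline P,\quad u\in S,\quad p-\nu+u\in\inter T\quad\Longrightarrow\quad p-\nu+u\in\overline P .
\end{equation}
It is enough to check this for $p\in P$. Then $p-\nu$ has a neighbourhood in $\Omega$, so $p-\nu+u$ has a neighbourhood in $T\setminus\Omega$. Almost every point of the latter belongs to $P$, which proves \eqref{slide}.

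Suppose that there is a point $p\in P$. Let $u\in S$ make a small angle $\theta>0$ with $\nu$, and put $v=u-\nu$. Then $|v|\leq\theta$, and $v$ makes an angle $\theta/2$ with the line $p_1p_2$. For small $\theta$, the ray from $p$ in the direction $v$ therefore leaves $T$ through $V$. By \eqref{slide}, the points $p,p+v,p+2v,\dots$ belong to $\overline P$ as long as they stay in $\inter T$. The last of these is within distance $\theta$ of $V$. Since $V$ is a compact subset of $\Omega$, this point lies in $\Omega$ when $\theta$ is small, a contradiction.

Thus $P$ is empty and $\lambda(T\setminus\Omega)=0$. By the definition of $\Omega$, it follows that $\inter T\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_convex}]
The first assertion is part of Theorem~\ref{thm_open}. Let $C$ be a component containing the segments $p_0p_1$ and $p_0p_2$. We claim that $C$ contains $p_1p_2$. This is clear if the three points are collinear. Otherwise, extend the two segments slightly beyond $p_1$ and $p_2$ within $C$, and apply Lemma~\ref{lem_triangle} to the larger triangle.

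Any two points of $C$ are joined by a polygonal path in $C$. By induction on the number of its edges, $C$ is convex.
\end{proof}

\begin{corollary}\label{cor_block}
If every component of $\Omega$ has width greater than $1/3$ in every direction, then $\Omega$ has block structure.
\end{corollary}

\begin{proof}
We have to show that closeness is transitive. Suppose that $C_2$ is close to both $C_1$ and $C_3$, while $C_1$ and $C_3$ are far. The convex set $C_3-C_1$ misses the unit disc. So there is a unit vector $e$ with $\langle x_3-x_1,e\rangle\geq1$ for all $x_1\in C_1$ and $x_3\in C_3$.

Let $(\alpha_i,\beta_i)$ be the projection of $C_i$ in the direction $e$. Then
\[
\beta_2-\alpha_1\leq1,\qquad\beta_3-\alpha_2\leq1,\qquad\beta_1-\alpha_3\leq-1 .
\]
Adding these shows that the three widths $\beta_i-\alpha_i$ have sum at most 1, a contradiction.
\end{proof}

\section{The boundary of the components}\label{sec_boundary}

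In this section we assume the perimeter condition of Theorem~\ref{thm_boundary}, and $\ell$ denotes length. A boundary point of a component is \emph{regular} if it has a unique outer unit normal $\nu(x)$. All but countably many boundary points are regular, and $\nu$ is continuous on the set of regular points.

The closures of two different components have at most one common point. Otherwise they would share a segment, and the inner points of this segment would belong to $\Omega$.

We need two standard estimates for a bounded open convex set $D$ and a Borel set $\Sigma\subset\partial D$.
\begin{itemize}
\item[(L1)] The points outside $D$ which are within distance $h$ of $\partial D$, and whose nearest boundary point is in $\Sigma$, have area at least $h\,\ell(\Sigma)$.
\item[(L2)] The points inside $D$ which are within distance $h$ of $\partial D$, and which have a nearest boundary point in $\Sigma$, have area at most $h\,\ell(\Sigma)$.
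\end{itemize}
Both follow from the coarea formula, because the nearest point projection onto a closed convex set is 1-Lipschitz. For (L1), project the outer parallel curves onto $\overline D$. For (L2), project $\Sigma$ onto the inner parallel sets of $D$.

\begin{lemma}\label{lem_length}
Let $C$ be a component, and let $\Gamma\subset\partial C$ be a compact set of regular points with diameter at most $1/2$. Then
\[
\ell(\Gamma)\leq\sum_D\ell\big(\partial D\cap(\Gamma+S)\big),
\]
where $D$ runs over all components.
\end{lemma}

\begin{proof}
For small $h>0$, let $X_h=\{x+s\nu(x):x\in\Gamma,\ 0\leq s\leq h\}$. This compact set misses $C$ and has diameter less than 1. Put $W_h(D)=D\cap(X_h\cup(X_h+S))$. By (L1) and \eqref{E},
\begin{equation}\label{layers}
h\,\ell(\Gamma)\leq\lambda(X_h)\leq\sum_D\lambda(W_h(D)).
\end{equation}

The set $\Gamma\cup(\Gamma+S)$ misses $\Omega$, because $\Omega$ is open and 1-avoiding and $\Gamma\subset\partial\Omega$. Every point of $W_h(D)$ is within distance $h$ of this set, and hence within distance $h$ of $\partial D$. By (L2), $\lambda(W_h(D))\leq h\,\ell(\partial D)$.

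As $h\to0$, the sets $W_h(D)$ can accumulate only at the compact set $\partial D\cap(\Gamma+S)$ and, if $D\neq C$, at $\partial D\cap\Gamma$. The latter has at most one point. Applying (L2) to shrinking neighbourhoods of these sets in $\partial D$, we get
\[
\limsup_{h\to0}\frac{\lambda(W_h(D))}h\leq\ell\big(\partial D\cap(\Gamma+S)\big).
\]
Only components meeting a fixed bounded set contribute to \eqref{layers}, and their perimeters are summable. Divide \eqref{layers} by $h$ and apply dominated convergence.
\end{proof}

Write $u(\theta)=(\cos\theta,\sin\theta)$. For a planar convex set $D$, let $h_D(\theta)$ be its support function. Let $\mu_D(\omega)$ be the length of the set of boundary points having an outer normal $u(\theta)$ with $\theta\in\omega$. We recall from \cite{Sch} that $h_D''+h_D=\mu_D$ in the sense of distributions. In particular, $\mu_D$ is additive under Minkowski sums. Its derivative with respect to $\theta$ is the radius of curvature.

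\begin{proof}[Proof of Theorem~\ref{thm_boundary}]
Fix a component $C$. We say that $x\in\partial C$ is \emph{in contact} with a component $D$ if $|x-y|=1$ for some $y\in\partial D$. By Lemma~\ref{lem_length}, the regular points which are in contact with no component form a set of length zero. There are two kinds of contact.

Suppose first that $C$ and $D$ are far. Then $x-y$ is the unique point of $\overline C-\overline D$ nearest to the origin. So the points of $\partial C$ in contact with $D$ form a segment, possibly degenerate, with outer normal $y-x$. Its translate by this normal lies in $\partial D$. This gives (i).

\medskip

Suppose next that $C$ and $D$ are close, where $C=D$ is allowed. Then $\overline C-\overline D$ lies in the closed unit disc, so
\[
q(\theta)=1-h_C(\theta)-h_D(\theta+\pi)\geq0 .
\]
Let $\Theta_D$ be the zero set of $q$. For $\theta\in\Theta_D$, the only point of $\overline C-\overline D$ with outer normal $u(\theta)$ is $u(\theta)$ itself. Hence there is a unique point $x(\theta)\in\partial C$ with outer normal $u(\theta)$, and a unique point $y(\theta)\in\partial D$ with outer normal $-u(\theta)$. These points depend continuously on $\theta\in\Theta_D$ and satisfy $x(\theta)-y(\theta)=u(\theta)$. All contacts between $C$ and $D$ arise in this way. By additivity,
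\begin{equation}\label{sum}
\mu_C(\omega)+\mu_D(\omega+\pi)=\mu_{C-D}(\omega)=|\omega|\qquad\text{for Borel sets }\omega\subset\Theta_D,
\end{equation}
where $|\omega|$ is the Lebesgue measure of $\omega$.

Let $\omega\subset\Theta_D$ have small diameter, and let $\Gamma\subset x(\omega)$ be a compact set of regular points. If a boundary point of a component is at distance 1 from $x(\theta)\in\Gamma$, then it equals $x(\theta)\pm u(\theta)$, since $x(\theta)$ is regular.
\begin{itemize}
\item The points $x(\theta)-u(\theta)=y(\theta)$ lie in $\partial D$, and the boundary of any other component contains at most one of them.
\item A point $x(\theta)+u(\theta)$ can lie in $\partial D'$ only if $C$ and $D'$ are far. In that case $\theta$ is determined by $D'$.
\end{itemize}
So Lemma~\ref{lem_length} gives $\ell(\Gamma)\leq\mu_D(\omega+\pi)$. Taking the supremum over $\Gamma$ yields $\mu_C(\omega)\leq\mu_D(\omega+\pi)$. The reverse inequality follows by exchanging $C$ and $D$. With \eqref{sum}, we conclude that
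\begin{equation}\label{half}
\mu_C(\omega)=|\omega|/2\qquad\text{for all Borel sets }\omega\subset\Theta_D .
\end{equation}
This gives (ii).

\medskip

Finally, assume that the components are locally finite in number. By what we have proved, $\mu_C$ is the sum of finitely many atoms and of the measure $\frac12\,d\theta$ restricted to $\bigcup_D\Theta_D$. The union is finite, and the same description holds for every other component.

Let $(\theta_1,\theta_2)$ be a complementary interval of $\Theta_D$ of length $\rho<\pi$. Suppose that it contains no atom of $\mu_C$ or of $\mu_D(\cdot+\pi)$. Then both measures have density at most $1/2$ on it, so $q''+q\geq0$ there. However, $q$ is positive on the interval and vanishes at its endpoints. With $\psi(\theta)=\sin(\pi(\theta-\theta_1)/\rho)$, integration by parts gives
\[
0\leq\int_{\theta_1}^{\theta_2}(q''+q)\psi=\Big(1-\frac{\pi^2}{\rho^2}\Big)\int_{\theta_1}^{\theta_2}q\psi<0,
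\]
which is impossible.

Hence $\Theta_D$ has finitely many complementary intervals, and it is a finite union of closed intervals and points. On each of these intervals, \eqref{half} gives $x(\theta)=z+u(\theta)/2$ for a fixed point $z$. Then $y(\theta)=z-u(\theta)/2$. These are two antipodal arcs of a circle of radius $1/2$. The rest of $\partial C$ consists of the finitely many segments corresponding to the atoms of $\mu_C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMVZ} G. Ambrus, A. Csisz\'arik, M. Matolcsi, D. Varga and P. Zs\'amboki, \emph{The density of planar sets avoiding unit distances}, Math. Program. \textbf{207} (2024), 303--327.

\bibitem{AM} G. Ambrus and M. Matolcsi, \emph{Density estimates of 1-avoiding sets via higher order correlations}, arXiv:1809.05453.

\bibitem{BPS} T. Bellitto, A. P\^echer and A. S\'edillot, \emph{On the density of sets of the Euclidean plane avoiding distance 1}, Discrete Math. Theor. Comput. Sci. \textbf{23} (2021).

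\bibitem{Bu} B. Bukh, \emph{Measurable sets with excluded distances}, Geom. Funct. Anal. \textbf{18} (2008), 668--697.

\bibitem{Cr} H. T. Croft, \emph{Incidence incidents}, Eureka \textbf{30} (1967), 22--26.

\bibitem{Da} J. Davies, \emph{Measurable obstructions for unmeasurable colourings}, arXiv:2610.12301.

\bibitem{DP} E. DeCorte and O. Pikhurko, \emph{Spherical sets avoiding a prescribed set of angles}, Int. Math. Res. Not. (2016), no. 20, 6095--6117.

\bibitem{DV} \'A. D\'ucz and D. Varga, \emph{A unit-distance graph in the plane with independence ratio below $1/4$}, arXiv:2606.28157.

\bibitem{Fa} K. J. Falconer, \emph{The realization of distances in measurable subsets covering $\R^n$}, J. Combin. Theory Ser. A \textbf{31} (1981), 184--189.

\bibitem{IGPBF} A. Ibiapina, C. A. Gomes, A. Pio, S. Belo and E. Ferreira, \emph{An orthogonality inequality in $\mathbb{RP}^{n-1}$ and the double-cap conjecture}, arXiv:2610.27523.

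\bibitem{KMOR} T. Keleti, M. Matolcsi, F. M. de Oliveira Filho and I. Z. Ruzsa, \emph{Better bounds for planar sets avoiding unit distances}, Discrete Comput. Geom. \textbf{55} (2016), 642--661.

\bibitem{LS} S. Li and Y. Su, \emph{Every $n$ points in the plane contain $(m_1+o(1))n$ points with no unit distance}, arXiv:2610.15424.

\bibitem{Ma} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{OV} F. M. de Oliveira Filho and F. Vallentin, \emph{Fourier analysis, linear programming, and densities of distance avoiding sets in $\R^n$}, J. Eur. Math. Soc. \textbf{12} (2010), 1417--1428.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sz} L. A. Sz\'ekely, \emph{Erd\H os on unit distances and the Szemer\'edi--Trotter theorems}, in: Paul Erd\H os and His Mathematics II, Bolyai Soc. Math. Stud. \textbf{11} (2002), 649--666.

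\end{thebibliography}

\end{document}
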